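\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\tD}{{\widetilde D}}
\newcommand{\tL}{{\tilde L}}
\newcommand{\eps}{\epsilon}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title{A short proof of convergence to decorated L\'evy processes for dynamical systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Freitas, Freitas, Melbourne \& Todd showed that $\cJ_1$ convergence to a stable L\'evy process for a first return map, together with control of the shape of the excursions, implies convergence to a decorated L\'evy process for the original system. We give a short proof of their theorem under the same hypotheses. It consists of one pathwise estimate, followed by the portmanteau theorem and the ergodic theorem.
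\end{abstract}

\section{Introduction}
\label{sec:intro}

Sums of independent heavy-tailed random variables converge, after rescaling, to stable L\'evy processes in the $\cJ_1$ topology of Skorohod~\cite{Skorohod}. For Birkhoff sums of a dynamical system, a jump of the limit is often assembled from many consecutive increments, and then $\cJ_1$ convergence fails. It may nevertheless hold for a first return map. Melbourne \& Zweim\"uller~\cite{MZ} used this to obtain $\cM_1$ convergence for intermittent maps, and Melbourne \& Varandas~\cite{MV} extended the method to the $\cM_2$ topology and to billiards with cusps.

When the excursions overshoot the jumps, they have to be retained in the limit. Spaces of paths decorated by excursions go back to Whitt~\cite[Chapter~15]{Whitt}, and a refinement $F'$ was defined in~\cite{FFT}. The general inducing theorem for $F'$ is due to Freitas, Freitas, Melbourne \& Todd~\cite[Theorem~5.1]{FFMT}. Subsequently, Chevyrev, Korepanov \& Melbourne~\cite{CKM} obtained convergence in a finer space, with fewer restrictions on the excursions, for H\"older observables of a class of nonuniformly hyperbolic systems.

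The proof in~\cite{FFMT} passes through three auxiliary processes. It uses strong distributional convergence~\cite{Zweimuller}, a random time change, continuity of the map that attaches the decorations (stated there without proof), the natural extension, and separability of $F'$. In this paper, we prove the same theorem by comparing the Birkhoff sums directly with a path of the limit. There are three savings:
\begin{itemize}
\item[(i)] One reparametrisation controls both parts of the distance on $F'$, so each estimate is made once.
\item[(ii)] One deterministic statement, Proposition~\ref{prop:path}, replaces the auxiliary processes, the time change, the continuity of the decoration map and the probabilistic treatment of the last excursion.
\item[(iii)] The change of measure is reduced to the ergodic theorem for the indicator function of the inducing set.
\end{itemize}

Several of the ideas have precedents. Parametrising time and space together underlies the $\cM_1$ topology and Whitt's space $F$. For decorated paths, the closest earlier work is~\cite[Section~2.1]{CKM}, where one reparametrisation controls time and space and distances are estimated on subintervals; see also~\cite[Section~2]{AAS}. The closed sets in Subsection~\ref{sec:end} are borrowed from the proof of the extended continuous mapping theorem, cf.~\cite[Theorem~5.5]{Billingsley}. The averaging in~(iii) is the mechanism behind the theorems of Eagleson~\cite{Eagleson} and Zweim\"uller~\cite{Zweimuller}. None of these results is invoked in the proof.

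\begin{rmk} \label{rmk:metric}
Hausdorff distances between graphs are taken one coordinate at a time. This is the definition of $F'$ in~\cite{FFT}, and it is the distance estimated in the proof in~\cite{FFMT}. The formula displayed in~\cite[Section~4]{FFMT} uses graphs in $\R^{1+d}$ instead. The two agree for $d=1$. For $d\ge2$, the formula has to be read coordinatewise, since otherwise the theorem is false; see Section~\ref{sec:ex}.
\end{rmk}

Section~\ref{sec:F'} contains the definition of $F'$ and two elementary lemmas. The theorem is stated and proved in Section~\ref{sec:main}. Section~\ref{sec:ex} justifies Remark~\ref{rmk:metric} and is not needed for the proof.

\paragraph{Notation}
Both $a\ll b$ and $a=O(b)$ mean that $|a|\le Cb$ for a constant $C$. The Euclidean norm is $|\cdot|$ and the supremum norm is $\|\cdot\|$. Let $D$ be the space of c\`adl\`ag functions $u:[0,1]\to\R^d$, and write $\Delta u(t)=u(t)-u(t^-)$ with $u(0^-)=u(0)$. Let $\Lambda$ be the set of increasing homeomorphisms of $[0,1]$, and set
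\[
d_{\cJ_1}(u_1,u_2)=\inf_{\lambda\in\Lambda}\big(\|u_1\circ\lambda-u_2\|+\|\lambda-\id\|\big).
\]
Weak convergence of random elements $Y_n$ defined on $(M,\mu)$ is written $Y_n\to_\mu Y$. By the portmanteau theorem~\cite[Theorem~2.1]{Billingsley}, in a (pseudo)metric space this holds if and only if $\limsup_n\mu(Y_n\in B)\le\PP(Y\in B)$ for all closed sets $B$.

\section{Decorated c\`adl\`ag space $F'$}
\label{sec:F'}

For c\`adl\`ag functions $g:I\to\R^d$, $h:J\to\R^d$ on nondegenerate compact intervals, let
\[
d_\tD(g,h)=\inf_\sigma\|g\circ\sigma-h\|,
\]
where $\sigma:J\to I$ ranges over increasing homeomorphisms. This is a pseudometric. We call $g\circ\sigma$ a \emph{reparametrisation} of $g$. An initial stretch on which a function hardly moves can be removed at little cost:

\begin{lemma} \label{lem:wait}
Let $g:[a,b]\to\R^d$ be c\`adl\`ag and let $a\le c<b$. Then
$d_\tD(g,g|_{[c,b]})\le\sup_{[a,c]}|g-g(c)|$.
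\end{lemma}

\begin{proof}
For small $r>0$, let $\sigma$ map $[a,c+r]$ affinely onto $[c,c+r]$ and fix each point of $[c+r,b]$. Then
$\|g\circ\sigma-g\|\le\sup_{[a,c]}|g-g(c)|+2\sup_{[c,c+r]}|g-g(c)|$.
The last term vanishes as $r\to0$ by right continuity.
\end{proof}

An element of $F'$ is a triple $\check u=(u,\cS,\{e^\tau\}_{\tau\in\cS})$. Here $u\in D$, and $\cS\subset(0,1)$ is a countable set that includes all jump times of $u$ in $(0,1)$. The \emph{excursions} $e^\tau\in D$ run from $e^\tau(0)=u(\tau^-)$ to $e^\tau(1)=u(\tau)$, and for each $\eps>0$ only finitely many of them have range of diameter greater than $\eps$. For $t\in[0,1]\setminus\cS$, we let $e^t$ be the constant function $u(t)$.

The \emph{graphs} of $\check u$ are the sets
\[
\Gamma^q=\{(t,z)\in[0,1]\times\R:\inf p_qe^t\le z\le\sup p_qe^t\},\quad q=1,\dots,d,
\]
where $p_q$ is the $q$-th coordinate projection.

Next, enumerate $\cS$, open up its $m$-th point into an interval of length $m^{-2}$, and run through the corresponding excursion on that interval. After rescaling the domain to $[0,1]$, this turns $u$ into a function $\gamma\in D$, denoted $\pi_\tD\check u$ in~\cite{FFMT}. Collapsing the new intervals defines a continuous nondecreasing surjection $\theta:[0,1]\to[0,1]$ which recovers the original time. Thus:
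\begin{itemize}
\item for $t\in\cS$, the set $\theta^{-1}(t)$ is a nondegenerate interval on which $\gamma$ is a reparametrisation of $e^t$;
\item for $t\notin\cS$, the set $\theta^{-1}(t)$ is a single point at which $\gamma$ equals $u(t)$.
\end{itemize}
We call each pair $(\theta\circ\sigma,\gamma\circ\sigma)$, $\sigma\in\Lambda$, an \emph{unfolding} of $\check u$. Changing the enumeration of $\cS$ gives the same unfoldings. The pseudometric on $F'$ is
\[
d_{F'}(\check u_1,\check u_2)=\max_{1\le q\le d}H(\Gamma_1^q,\Gamma_2^q)+d_\tD(\gamma_1,\gamma_2),
\]
where $H$ is Hausdorff distance.

\begin{lemma} \label{lem:unfold}
If $(\theta_1,\gamma_1)$ and $(\theta_2,\gamma_2)$ are unfoldings of $\check u_1$ and $\check u_2$, then
\[
d_{F'}(\check u_1,\check u_2)\le\|\theta_1-\theta_2\|+2\|\gamma_1-\gamma_2\|.
\]
\end{lemma}

\begin{proof}
Since $d_\tD(\gamma_1,\gamma_2)\le\|\gamma_1-\gamma_2\|$, only the graphs need attention, and we may take $d=1$. By symmetry, it suffices to show that each $(t,z)\in\Gamma_1$ has distance at most $\|\theta_1-\theta_2\|+\|\gamma_1-\gamma_2\|$ from $\Gamma_2$.

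Let $J=\theta_1^{-1}(t)$, so $\inf_J\gamma_1\le z\le\sup_J\gamma_1$. All points of the interval $\theta_2(J)$ are within $\|\theta_1-\theta_2\|$ of $t$. Let $Z\supset\gamma_2(J)$ be the set of heights of the points of $\Gamma_2$ above $\theta_2(J)$. We claim that $Z$ is an interval. If $t=1$, then $Z$ is a single point. Otherwise $\theta_2(J)\subset[0,1)$, so the fibre of $\Gamma_2$ above each $r\in\theta_2(J)$ is an interval containing $u_2(r^-)$ and $u_2(r)$. The claim follows because a c\`adl\`ag function attains or jumps across every intermediate value. Hence $z$ has distance at most $\|\gamma_1-\gamma_2\|$ from $Z$.
\end{proof}

\section{Main theorem}
\label{sec:main}

We work in the setting of~\cite[Section~5]{FFMT}. The map $T:M\to M$ preserves an ergodic probability measure $\mu$, and $X\subset M$ has positive measure. Write $R$ for the first return time to $X$. The first return map $f=T^R$ preserves the ergodic measure $\mu_X=\mu(\,\cdot\,|X)$. We discard the null set of points that visit $X$ only finitely often. Set $R_j=\sum_{i=0}^{j-1}R\circ f^i$ and $\bar R=\int_XR\,d\mu_X\in[1,\infty)$.

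Given a measurable observable $v:M\to\R^d$, let $v_\ell=\sum_{j=0}^{\ell-1}v\circ T^j$ and $V=v_R:X\to\R^d$. For a positive sequence $b_n\to\infty$, define
\[
W_n(t)=b_n^{-1}v_{[nt]},\qquad W_n^V(t)=b_n^{-1}\sum_{j=0}^{[nt]-1}V\circ f^j .
\]

Let $\omega_i$, $i\in\cI$, be finitely many distinct unit vectors. Let $\tL_\alpha$, $\alpha\in(0,2)$, be a strictly $\alpha$-stable L\'evy process whose spectral measure is supported on these vectors, and set $L_\alpha=\bar R^{-1/\alpha}\tL_\alpha$. Almost surely, all jumps of these processes lie in the cone
\[
\cC=\{r\omega_i:r\ge0,\ i\in\cI\}.
\]

\paragraph{Profiles.}
Fix $P_i\in D$ with $P_i(0)=0$ and $P_i(1)=\omega_i$. Let $\Pi(y)=P_i$ if $y\neq0$ and $\omega_i$ is the unique closest direction to $y/|y|$. For all other $y\in\R^d$, let $\Pi(y)=0$. Define $Q_y\in D$ by
\begin{equation} \label{eq:Q}
Q_y(t)=|y|\Pi(y)(t)+t\big\{y-|y|\Pi(y)(1)\big\}.
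\end{equation}
Then $Q_{ry}=rQ_y$ and $Q_{r\omega_i}=rP_i$ for $r\ge0$.

\paragraph{Embeddings in $F'$.}
The process $L_\alpha^{F'}$ is obtained from $L_\alpha$ by attaching the excursion $L_\alpha(\tau^-)+Q_{\Delta L_\alpha(\tau)}$ at each jump time $\tau$. In other words, a jump $r\omega_i$ is decorated by $rP_i$. The process $W_n^{F'}$ is obtained from $W_n$ by attaching the excursion $W_n(\tau^-)+1_{[\frac12,1]}\Delta W_n(\tau)$ at each $\tau=\frac jn$, $0<j<n$.\footnote{Both are Borel functions of the underlying path. Indeed, enumerate the jumps of $L_\alpha$ by decreasing size, breaking ties by time, and the points $\frac jn$ by time. Then each value $(\theta(s),\gamma(s))$ is a Borel function of the path, and hence so is $(\theta,\gamma)\in D([0,1],\R^{1+d})$. By Lemma~\ref{lem:unfold}, an element of $F'$ depends $\cJ_1$-continuously on its unfolding.}

\paragraph{Hypotheses.}
On $X$, define $\xi,\zeta\in D$ by $\xi(t)=v_{[tR]}$ and $\zeta=Q_V$. The assumptions are
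\begin{gather}
W_n^V\to_{\mu_X}\tL_\alpha\quad\text{in $(D,d_{\cJ_1})$}, \label{eq:H1}\\
b_n^{-1}\max_{0\le j\le n}d_\tD(\xi,\zeta)\circ f^j\to_{\mu_X}0. \label{eq:H2}
\end{gather}

\begin{thm}[{\cite[Theorem~5.1]{FFMT}}] \label{thm:main}
If~\eqref{eq:H1} and~\eqref{eq:H2} hold, then $W_n^{F'}\to_\mu L_\alpha^{F'}$ in $F'$.
\end{thm}

\subsection{Preliminaries for the proof}

The map $y\mapsto Q_y$ may be discontinuous, but it satisfies a Lipschitz bound at points of $\cC$. This lets us treat large and small jumps alike.

\begin{lemma} \label{lem:Q}
$\|Q_y-Q_z\|\ll|y-z|$ uniformly in $y\in\R^d$ and $z\in\cC$.
\end{lemma}

\begin{proof}
With $\Pi(y)$ held fixed, the right-hand side of~\eqref{eq:Q} is Lipschitz in $y$ with constant $2+\max_i\|P_i\|$. Hence $\|Q_y\|\ll|y|$, and the result holds if $z=0$ or $\Pi(y)=\Pi(z)$. Choose $c>0$ such that $\Pi=P_i$ on the ball of radius $c$ about $\omega_i$ for each $i$. In the remaining case, $|y-z|\ge c|z|$ by scale invariance of $\Pi$. Therefore $\|Q_y-Q_z\|\ll|y|+|z|\ll|y-z|$.
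\end{proof}

Let $\cG$ consist of those $g\in D$ that are continuous at $1/\bar R$ and have all their jumps in $\cC$. For $g\in\cG$, write
\begin{equation} \label{eq:u}
u(t)=g(t/\bar R),\qquad e^t=u(t^-)+Q_{\Delta u(t)},\qquad t\in[0,\bar R].
\end{equation}
Let $\chi g\in F'$ be the path $u|_{[0,1]}$ with the excursion $e^\tau$ attached at each of its jump times $\tau$. Then $\tL_\alpha\in\cG$ almost surely. By self-similarity, $\chi\tL_\alpha$ has the same law as $L_\alpha^{F'}$.

Fix an integer $k\ge0$. For $x\in T^{-k}X$, write $x'=T^kx\in X$ and collect the error terms in
\begin{align*}
\eta_n(x)={}&\frac{k+1}{n}+b_n^{-1}\max_{0\le\ell\le k}|v_\ell(x)|\\
&+n^{-1}\max_{0\le j\le n}|R_j(x')-j\bar R|+b_n^{-1}\max_{0\le j\le n}d_\tD(\xi,\zeta)(f^jx').
\end{align*}

\subsection{The pathwise estimate}

\begin{prop} \label{prop:path}
Let $g\in\cG$ and $\delta>0$. There exists $\eps>0$ such that, for all $n\ge1$ and $x\in T^{-k}X$,
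\[
d_{\cJ_1}(g,W_n^V(x'))<\eps\ \text{ and }\ \eta_n(x)\le\eps
\quad\Longrightarrow\quad
d_{F'}(W_n^{F'}(x),\chi g)\le\delta.
\]
\end{prop}

The $\cJ_1$ distance pairs the time $t_j$ of each visit to $X$ with a time $\tau_j$ for $u$. Between $\tau_j$ and $\tau_{j+1}$, the decorated path stays almost still and then performs one excursion. We match this piece with $W_n|_{[t_j,t_{j+1}]}$ and join up the matchings.

\begin{proof}
Suppose that $n$ and $x$ satisfy the two inequalities, with $\eps$ small. Implied constants depend only on $\bar R$ and the profiles, and $o(1)$ refers to $\eps\to0$, uniformly in $n$ and $x$. We use the notation~\eqref{eq:u} and regard $W_n=W_n(x)$ as defined for all $t\ge0$.

Choose $\lambda\in\Lambda$ with $\|g\circ\lambda-W_n^V(x')\|+\|\lambda-\id\|<\eps$, and set
\[
t_j=\frac{k+R_j(x')}{n},\qquad \tau_j=\bar R\,\lambda(\tfrac jn),\qquad y_j=W_n(t_j),\qquad 0\le j\le n.
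\]
The sequences $t_j$ and $\tau_j$ are strictly increasing, with $\tau_0=0$ and $t_n,\tau_n\ge1$. Also, $y_j=b_n^{-1}v_k(x)+W_n^V(x')(\frac jn)$. Hence for $0\le j<n$,
\begin{gather}
t_j,\ t_{j+1},\ \tau_j,\ \tau_{j+1}=j\bar R/n+O(\eps), \label{eq:time}\\
u=y_j+O(\eps)\ \text{ on }[\tau_j,\tau_{j+1}),\qquad u(\tau_{j+1})=y_{j+1}+O(\eps). \label{eq:space}
\end{gather}

By~\eqref{eq:space}, the jumps of $u$ in $(\tau_j,\tau_{j+1})$ are $O(\eps)$, while $\Delta u(\tau_{j+1})\in\cC$ is within $O(\eps)$ of $y_{j+1}-y_j=b_n^{-1}V(f^jx')$. So Lemma~\ref{lem:Q} gives
\begin{equation} \label{eq:e}
\|e^t-y_j\|\ll\eps\ \text{ for }\tau_j<t<\tau_{j+1},\qquad
\big\|e^{\tau_{j+1}}-y_j-b_n^{-1}\zeta(f^jx')\big\|\ll\eps.
\end{equation}
Now $W_n|_{[t_j,t_{j+1}]}$ is a reparametrisation of $y_j+b_n^{-1}\xi(f^jx')$. Since $\eta_n(x)\le\eps$, it follows that
\begin{equation} \label{eq:exc}
d_\tD\big(W_n|_{[t_j,t_{j+1}]},\,e^{\tau_{j+1}}\big)\ll\eps,\qquad 0\le j<n.
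\end{equation}

Let $m$ be the largest index such that $t_m<1$ and $\tau_m<1$. Then $m<n$. By~\eqref{eq:time}, $m\ge1$ and $t_m,\tau_m=1+O(\eps)$. Take an unfolding $(\theta,\gamma)$ of $\chi g$ and set $s_j=\max\theta^{-1}(\tau_j)$ for $0\le j\le m$. Then $0=s_0<\dots<s_m<1$.

\medskip\noindent\emph{Completed excursions.}
Let $0\le j<m$ and $c=\min\theta^{-1}(\tau_{j+1})$. We have $\gamma(s_j)=u(\tau_j)$ and $\gamma(c)=u(\tau_{j+1}^-)$, and the values of $\gamma$ in between are values of $e^t$ with $\tau_j<t<\tau_{j+1}$. By~\eqref{eq:space} and~\eqref{eq:e}, $\gamma=y_j+O(\eps)$ on $[s_j,c]$. Consequently
\[
d_\tD\big(\gamma|_{[s_j,s_{j+1}]},\,e^{\tau_{j+1}}\big)\ll\eps.
\]
Indeed, if $c=s_{j+1}$ then $e^{\tau_{j+1}}$ is the constant $\gamma(c)$. If $c<s_{j+1}$ then $\gamma|_{[c,s_{j+1}]}$ is a reparametrisation of $e^{\tau_{j+1}}$ and Lemma~\ref{lem:wait} applies. Together with~\eqref{eq:exc}, this yields
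\begin{equation} \label{eq:piece}
d_\tD\big(\gamma|_{[s_j,s_{j+1}]},\,W_n|_{[t_j,t_{j+1}]}\big)\ll\eps,\qquad 0\le j<m.
\end{equation}
Since $|W_n|\le\eps$ on $[0,t_0]$, Lemma~\ref{lem:wait} allows us to replace $[t_0,t_1]$ by $[0,t_1]$ in the case $j=0$.

\medskip\noindent\emph{The final interval.}
Since $u$ is continuous at $1$,
\[
\|e^\tau-u(1)\|\ll|u(\tau^-)-u(1)|+|\Delta u(\tau)|\to0\quad\text{as $\tau\to1$ in $[0,\bar R]$.}
\]
Each value of $\gamma$ on $[s_m,1]$ is a value of some $e^\tau$ with $\tau\in[\tau_m,1]$. Each $t\in[t_m,1]$ lies in some $[t_j,t_{j+1}]$ with $j<n$. Then $\tau_{j+1}=1+O(\eps)$ by~\eqref{eq:time}, and $W_n(t)$ is within $O(\eps)$ of a value of $e^{\tau_{j+1}}$ by~\eqref{eq:exc}. Hence
\begin{equation} \label{eq:last}
\sup_{[s_m,1]}|\gamma-u(1)|+\sup_{[t_m,1]}|W_n-u(1)|=o(1).
\end{equation}

\medskip\noindent\emph{Joining the pieces.}
Concatenate the homeomorphisms provided by~\eqref{eq:piece} and the increasing affine map of $[t_m,1]$ onto $[s_m,1]$. By~\eqref{eq:last}, the result is a map $\sigma\in\Lambda$ with $\|\gamma\circ\sigma-W_n\|=o(1)$. The nondecreasing function $\theta\circ\sigma$ sends $0,t_1,\dots,t_m,1$ to $0,\tau_1,\dots,\tau_m,1$, so $\|\theta\circ\sigma-\id\|\ll\eps$ by~\eqref{eq:time}.

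Finally, unfold $W_n^{F'}$ so that the midpoint of the excursion at $\frac jn$ has parameter $\frac jn$ for $0<j<n$. This unfolding has the form $(\theta_n,W_n)$ with $\theta_n(\frac jn)=\frac jn$, so $\|\theta_n-\id\|\le\frac1n\le\eps$. Applying Lemma~\ref{lem:unfold} to $(\theta_n,W_n)$ and $(\theta\circ\sigma,\gamma\circ\sigma)$, we obtain $d_{F'}(W_n^{F'},\chi g)=o(1)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
\label{sec:end}

Let $B\subset F'$ be closed. Fix $k\ge0$ and set $\mu_k=\mu(\,\cdot\,|T^{-k}X)$. Under $\mu_k$, the point $x'=T^kx$ has law $\mu_X$, so $W_n^V\circ T^k\to_{\mu_k}\tL_\alpha$ by~\eqref{eq:H1}. The ergodic theorem gives $R_j/j\to\bar R$ a.e., and hence $n^{-1}\max_{j\le n}|R_j-j\bar R|\to0$ a.e. Combined with~\eqref{eq:H2}, this shows that $\eta_n\to_{\mu_k}0$.

For $\eps>0$, let $A_\eps$ be the closure in $(D,d_{\cJ_1})$ of
\[
\big\{W_n^V(x'):\ n\ge1,\ x\in T^{-k}X,\ \eta_n(x)\le\eps,\ W_n^{F'}(x)\in B\big\}.
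\]
Then $\mu_k(W_n^{F'}\in B)\le\mu_k(\eta_n>\eps)+\mu_k(W_n^V\circ T^k\in A_\eps)$. By the portmanteau theorem,
\[
\limsup_{n\to\infty}\mu_k(W_n^{F'}\in B)\le\PP(\tL_\alpha\in A_\eps).
\]
The sets $A_\eps$ decrease as $\eps\downarrow0$. If $g\in\cG$ lies in all of them, then $\chi g$ has distance zero from $B$ by Proposition~\ref{prop:path}, so $\chi g\in B$. Letting $\eps\downarrow0$, we obtain
\begin{equation} \label{eq:k}
\limsup_{n\to\infty}\mu_k(W_n^{F'}\in B)\le\PP(\chi\tL_\alpha\in B)=\PP(L_\alpha^{F'}\in B).
\end{equation}

The measure $K^{-1}\sum_{k=0}^{K-1}\mu_k$ has density $h_K=(K\mu(X))^{-1}\sum_{k=0}^{K-1}1_X\circ T^k$ with respect to $\mu$. Averaging~\eqref{eq:k} over $k<K$ therefore gives
\[
\limsup_{n\to\infty}\mu(W_n^{F'}\in B)\le\PP(L_\alpha^{F'}\in B)+\int_M|h_K-1|\,d\mu.
\]
By the ergodic theorem, the integral tends to zero as $K\to\infty$. Since $B$ was an arbitrary closed set, $W_n^{F'}\to_\mu L_\alpha^{F'}$. \qed

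\section{An example}
\label{sec:ex}

In this section, we show that the coordinatewise convention in Remark~\ref{rmk:metric} is needed. The alternative is to replace the graphs $\Gamma^q$ by the single graph $\bigcup_t\{t\}\times K^t\subset\R^{1+d}$, where $K^t$ is the smallest closed box with sides parallel to the axes that contains the range of $e^t$.

Let $f$ be the shift on $X=[1,\infty)^{\N}$, with independent coordinates $x_0,x_1,\dots$ satisfying $\mu_X(x_j>t)=t^{-1/2}$ for $t\ge1$. Let $T$ be the tower map over $f$ on $M=X\times\{0,1,2\}$. Identifying $X$ with $X\times\{0\}$, we have $R\equiv3$ and $\mu(X)=\frac13$. Take $d=2$ and
\[
v(x,0)=2^{-1/2}(x_0,0),\qquad v(x,1)=2^{-1/2}(0,x_0),\qquad v(x,2)=0.
\]
Then $V=x_0\omega_1$ with $\omega_1=2^{-1/2}(1,1)$. Hypothesis~\eqref{eq:H1} holds with $\alpha=\frac12$ and $b_n=n^2$ by the classical functional limit theorem for independent summands~\cite[Section~4.5]{Whitt}. Let $P_1$ take the values $0$, $2^{-1/2}(1,0)$, $\omega_1$ on $[0,\frac13)$, $[\frac13,\frac23)$, $[\frac23,1]$ respectively. Then $\xi=\zeta=x_0P_1$, so~\eqref{eq:H2} holds too.

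Let $B$ be the set of elements of $F'$ whose graph in $\R^3$ lies in $\{(t,z_1,z_2):z_2\le z_1\}$. This set is closed for the Hausdorff distance between such graphs. For initial conditions in $X$, the path $W_n$ stays in the half-plane $z_2\le z_1$, and its boxes are segments because it jumps parallel to the axes. Hence $\mu(W_n^{F'}\in B)\ge\frac13$ for all $n$. On the other hand, each jump of $L_\alpha$ contributes a square with two opposite corners on the diagonal $z_1=z_2$, so $\PP(L_\alpha^{F'}\in B)=0$. By the portmanteau theorem, weak convergence fails for the alternative distance. Adding zero coordinates gives the same conclusion for every $d\ge2$.

\end{document}
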